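\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ricden}{{\bf Ric}}
\newcommand{\ricfun}{\mathcal{R}ic}
\newcommand{\A}{A_\theta}
\newcommand{\Ai}{A_\theta^\infty}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\lap}{\triangle}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{{\rm I}_2}

\title{The Ricci Curvature of the Noncommutative Two Torus\\ from a Resolvent Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from a commutator identity for resolvents, we give a short proof of the formula of
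Floricel, Ghorbanpour and Khalkhali for the Ricci density of a conformally flat noncommutative two
torus. The Laplacian on one forms is the direct sum of two Dolbeault Laplacians, and each of these
differs from the Laplacian on functions, at the level of heat densities and up to a modular twist,
by a divergence. The divergence is found from the two leading terms of a single resolvent and one
elementary integral. The parametrix term $b_2$ is never computed and the rearrangement lemma is not
used. The graded scalar curvature, which enters the formula, is derived in the course of the proof.
\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry, curvature is read from the short time behaviour of localized heat
traces. On a Riemannian manifold, the Weitzenb\"ock formula shows that the Ricci operator is the
difference between the second heat densities of the Laplacians on functions and on one forms.
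Floricel, Ghorbanpour and Khalkhali \cite{FGK} took this as a definition, and computed the
resulting Ricci density for the noncommutative two torus with conformal class $\tau$ and Weyl
factor $k=e^{h/2}$. Their main theorem is the formula
\[
\ricden=\frac{\Im(\tau)}{4\pi^2}R^\gamma\otimes\Id
-\frac1{4\pi}S(\nabla_1,\nabla_2)\big([\delta_1(\log k),\delta_2(\log k)]\big)e^h\otimes
\begin{pmatrix} i\Im(\tau)&\Im(\tau)^2\\ -1&i\Im(\tau)\end{pmatrix},
\]
where $R^\gamma$ is the graded scalar curvature, $\nabla=-[h,\cdot\,]$, and $S$ is an explicit
function of two variables. Their proof quotes the computer assisted calculation of $R^\gamma$ in
\cite{CM,FK}, and obtains the second summand by expanding and integrating several dozen further
terms of a parametrix.

The purpose of this paper is to prove this formula, together with the explicit expression for
$R^\gamma$, without either calculation (Theorem \ref{main}). The argument has three steps. Write
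$\partial=\delta_1+\bar\tau\delta_2$ and $\db=\delta_1+\tau\delta_2$, and let $c_2(P)$ be the
second heat density of an operator $P$.

First, a constant idempotent splits the Laplacian on one forms into $\db k^2\partial$ and
$\partial k^2\db$ (Lemma \ref{split}). It is therefore enough to find $c-c_+$, where
$c=c_2(k\partial\db k)$ and $c_+=c_2(\db k^2\partial)$.

Second, the resolvents of $k^{-1}(k\partial\db k)k$ and $\db k^2\partial$ differ by a commutator
with $\partial$. This gives (Proposition \ref{divergence})
\[
k^{-1}ck-c_+=-\frac1{4\pi\Im(\tau)}\,\partial\big(\beta(\nabla)\db(h)\big),
\qquad \beta(s)=\frac1{1-e^{-s}}-\frac1s .
\]
The commutator supplies one of the two derivatives, so only a first order calculation is needed.

Third, the adjoint of this identity gives $kck^{-1}-c_+$. The two identities together determine
$c-c_+$, because $a\mapsto a+k^{-1}ak$ is invertible. The functions of two variables in the final
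formula are then obtained from the Leibniz rule as divided differences of $\beta$. In particular,
\[
\frac14S(s,t)=\frac{\beta(s+t)-\beta(t)}{s}+\frac{\beta(s+t)-\beta(s)}{t}.
\]
The only result on curved noncommutative tori that we quote is the general expression of $c_2(P)$
as an integral of a symbol, recalled in \S\ref{symbols}.

The heat coefficients of the curved noncommutative two torus have been studied extensively since
the Gauss--Bonnet theorem of Connes and Tretkoff \cite{CT}, which rests on the pseudodifferential
calculus of \cite{Connes}. The scalar curvature was found in \cite{CM,FK}. Other derivations and
generalizations are given in \cite{LM,IM,GK,NSZ}, and the Ricci density of three tori is computed
in \cite{DGK}. The work closest to ours is that of Lesch and Moscovici \cite{LM}, who removed the
computer from the calculation of the scalar curvature. They compute the angular average of $b_2$
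by hand for a family of Laplacians, and they use relations between modular conjugates of these
Laplacians to shorten its integration. Our third step also exploits modular conjugation, but our
second step replaces the calculation of $b_2$ altogether. That step rests on the commutation
formula for the resolvents of $TT^*$ and $T^*T$ (see \cite{Deift}), and the idea of writing their
difference as a divergence is familiar from Callias' treatment of the axial anomaly
\cite{Callias}. The first step is the classical decomposition of one forms by type. It sharpens
the observation in \cite{FGK} that the Laplacian on one forms is a first order perturbation of a
Dolbeault Laplacian. Divided differences were brought into this subject by Lesch \cite{Lesch}.

\section{Ricci density for the noncommutative two torus}

In this section we fix the notation, which is essentially that of \cite{FGK}, split the Laplacian
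on one forms, and state the theorem.

\subsection{The noncommutative two torus and the modular operator}\label{prelim}

For $\theta\in\mathbb R$, let $\A$ be the universal $C^*$-algebra generated by unitaries $U,V$ with
$VU=e^{2\pi i\theta}UV$. Its smooth subalgebra $\Ai$ consists of the series
$\sum a_{mn}U^mV^n$ with rapidly decreasing coefficients. The derivations $\delta_1$ and
$\delta_2$ multiply $U^mV^n$ by $m$ and $n$ respectively, and $\delta_j(a)^*=-\delta_j(a^*)$.
The functional $\varphi(a)=a_{00}$ is a faithful trace. Elements of $\A$ act by left
multiplication on its GNS space $\Hcal_0$.

Fix $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, and a dilaton $h=h^*\in\Ai$. We put
\[
k=e^{h/2},\qquad \ell=\log k=h/2,\qquad
\partial=\delta_1+\bar\tau\delta_2,\qquad \db=\delta_1+\tau\delta_2,\qquad \lap_0=\partial\db .
\]
The value of a derivation on an element is always written with parentheses. Thus
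$\db k^2\partial$ is a product of three operators, whereas $\db(h)$ belongs to $\Ai$. Note that
$\partial(a)^*=-\db(a^*)$.

The modular operator is $\Delta(a)=e^{-h}ae^h$, and its logarithm is the bounded derivation
$\nabla(a)=-[h,a]$. The operators $e^{ir\nabla}$, $r\in\mathbb R$, are isometries, so the
spectrum of $\nabla$ is real. For a real analytic function $f$ on $\mathbb R$, the operator
$f(\nabla)$ is defined by holomorphic functional calculus. It preserves $\Ai$, and if $f$ is real
valued then $(f(\nabla)a)^*=f(-\nabla)a^*$. For a real analytic $\Phi$ on $\mathbb R^2$, the
element $\Phi(\nabla_1,\nabla_2)(a\cdot b)$ is obtained by applying
$\Phi(\nabla\otimes1,1\otimes\nabla)$ to $a\otimes b$ in the projective tensor product and then
multiplying the two factors. Since $\nabla$ is a derivation,
\begin{equation}\label{sum}
f(\nabla)\big(\Phi(\nabla_1,\nabla_2)(a\cdot b)\big)
=\big(f(\nabla_1+\nabla_2)\Phi(\nabla_1,\nabla_2)\big)(a\cdot b).
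\end{equation}
We shall apply this calculus to the quadratic expressions
\begin{align*}
\square_\Re(a)&=\delta_1(a)^2+\tau_1\big(\delta_1(a)\delta_2(a)+\delta_2(a)\delta_1(a)\big)
+|\tau|^2\delta_2(a)^2,\\
\square_\Im(a)&=i\tau_2[\delta_1(a),\delta_2(a)].
\end{align*}
They satisfy, as elements of the tensor product,
\begin{equation}\label{boxes}
\partial(a)\cdot\db(a)=\square_\Re(a)+\square_\Im(a),\qquad
\db(a)\cdot\partial(a)=\square_\Re(a)-\square_\Im(a).
\end{equation}

\subsection{Splitting of the Laplacian on one forms}

The modular de Rham spectral triple with dilaton $h$ is defined in \cite{FGK} by the operator
$\bar D_h=\left(\begin{smallmatrix}0&kd\\ d^*k&0\end{smallmatrix}\right)$, where
\[
d=i\begin{pmatrix}\delta_1&\tau_1\delta_1+|\tau|^2\delta_2\\
\delta_2&-\delta_1-\tau_1\delta_2\end{pmatrix},\qquad
d^*=-i\begin{pmatrix}\delta_1+\tau_1\delta_2&\tau_1\delta_1+|\tau|^2\delta_2\\
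\delta_2&-\delta_1\end{pmatrix}.
\]
Its square has the blocks $kdd^*k=k\lap_0k\otimes\Id$ and $d^*k^2d$. The Laplacians on functions
and on one forms are
\[
\lap_{h,0}=k\lap_0k\quad\text{on }\Hcal_0,\qquad
\lap_{h,1}=d^*k^2d\quad\text{on }\Hcal_0\otimes\mathbb C^2 .
\]
We also consider the two positive operators and the two constant matrices
\[
\lap_+=\db k^2\partial,\qquad \lap_-=\partial k^2\db,\qquad
\sigma=\begin{pmatrix}i\tau_2&\tau_2^2\\-1&i\tau_2\end{pmatrix},\qquad
p=\frac{\sigma}{2i\tau_2}.
\]
The operator $\lap_+$ is the Dolbeault Laplacian $\lap_\varphi^{(0,1)}$ of \cite{CM}, and
$\lap_-$ is the same operator for $\bar\tau$.

\begin{lemma}\label{split}
The matrix $p$ is idempotent, and $\lap_{h,1}=\lap_+\otimes(\Id-p)+\lap_-\otimes p$.
\end{lemma}

\begin{proof}
The matrix $p$ has trace $1$ and determinant $0$. Put
\[
M=\delta_1k^2\delta_1+\tau_1(\delta_1k^2\delta_2+\delta_2k^2\delta_1)+|\tau|^2\delta_2k^2\delta_2,
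\qquad N=\delta_1k^2\delta_2-\delta_2k^2\delta_1 .
\]
Then $\lap_\pm=M\mp i\tau_2N$, and matrix multiplication gives
\[
d^*k^2d=\begin{pmatrix}M&\tau_2^2N\\-N&M\end{pmatrix}
=\lap_+\otimes\Id+N\otimes\sigma=\lap_+\otimes\Id+(\lap_--\lap_+)\otimes p.\qedhere
\]
\end{proof}

\subsection{The Ricci functional and its density}

Let $P$ be one of $\lap_{h,0},\lap_+,\lap_-$, and let $a\in\Ai$. We write the constant term in the
expansion of $\Tr(ae^{-tP})$ as $t\to0^+$ in the form $4\pi^2a_2(a,P)$. Then
$a_2(a,P)=\varphi(a\,c_2(P))$ for a unique $c_2(P)\in\Ai$; see \S\ref{symbols}. The coefficient
$a_2(F,\lap_{h,1})$, for $F\in\Ai\otimes M_2(\mathbb C)$, is defined in the same way. The factor
$4\pi^2$ reproduces the normalization of \cite{FGK}, where symbols are integrated against
$(2\pi)^{-2}d\xi_1d\xi_2$.

\begin{definition}[\cite{FGK}]
The Ricci functional is
\[
\ricfun(F)=a_2(\tr(F),\lap_{h,0})-a_2(F,\lap_{h,1}),\qquad F\in\Ai\otimes M_2(\mathbb C).
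\]
The Ricci density is the element $\ricden\in\Ai\otimes M_2(\mathbb C)$ such that
$\ricfun(F)=\tau_2^{-1}\varphi\big(\tr(F\ricden)e^{-h}\big)$ for all $F$. The graded scalar
curvature is
\[
R^\gamma=4\pi^2\big(c_2(\lap_{h,0})-c_2(\lap_+)\big)e^h .
\]
\end{definition}

The Ricci density is unique because $\varphi$ is faithful, and its existence is part of the theorem
below. With the abbreviations $r=s+t$ and $D=\sinh(s/2)\sinh(t/2)\sinh(r/2)$, the functions of
\cite{CM,FK} that enter the statement are
\begin{align*}
K_\gamma(s)&=\frac{\frac12+\frac{\sinh(s/2)}{s}}{\cosh^2(s/4)},\\
H_\gamma(s,t)&=\frac{1-\cosh(r/2)}{\sinh(r/2)}\cdot
\frac{r(t\cosh s-s\cosh t)+(s-t)(r+\sinh s+\sinh t-\sinh r)}{str\,D},\\
S(s,t)&=\frac{s+t-t\cosh s-s\cosh t-\sinh s-\sinh t+\sinh r}{st\,D}.
\end{align*}
Their singularities at real points are removable, as Lemma \ref{functions} will show.

\begin{theorem}[{\cite[Theorem 3.1]{FGK}}]\label{main}
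The Ricci density of the modular de Rham spectral triple with dilaton $h$ exists and equals
\begin{equation}\label{ricci}
\ricden=\frac{\tau_2}{4\pi^2}R^\gamma\otimes\Id
-\frac1{4\pi}S(\nabla_1,\nabla_2)\big([\delta_1(\ell),\delta_2(\ell)]\big)e^h\otimes\sigma ,
\end{equation}
where $\ell=\log k$ and
\begin{equation}\label{graded}
R^\gamma=-\frac{\pi}{\tau_2}\Big(K_\gamma(\nabla)(\lap_0(\ell))
+H_\gamma(\nabla_1,\nabla_2)(\square_\Re(\ell))
-S(\nabla_1,\nabla_2)(\square_\Im(\ell))\Big)e^h .
\end{equation}
\end{theorem}

The proof occupies the next section.

\begin{remark}
In the expansion of $R^\gamma$ recalled in \S3.5 of the arXiv version of \cite{FGK}, the last term
of \eqref{graded} is printed with a plus sign. The proof below gives a minus sign, and this is the
sign that \eqref{ricci} requires. Indeed, $\lap_{h,0}$ and $\lap_{h,1}$ are unchanged when $\tau$
is replaced by $\bar\tau$, while $\square_\Im$ changes sign. The two contributions of
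$\square_\Im(\ell)$ to the diagonal of \eqref{ricci} must therefore cancel, and with
\eqref{graded} they do. Formula \eqref{ricci} itself is exactly that of \cite{FGK}.
\end{remark}

\section{Computation of the Ricci density}

In \S\S\ref{symbols}--\ref{gradedsection} we allow $\tau_2$ to have either sign, so that the
results for $\lap_+$ apply also to $\lap_-$. We abbreviate
\[
c=c_2(\lap_{h,0}),\qquad c_\pm=c_2(\lap_\pm),\qquad w=k^{-2}=e^{-h}.
\]

\subsection{Symbols and heat kernel coefficients}\label{symbols}

We use Connes' symbol calculus \cite{Connes} with a parameter, and only at the formal level. A
homogeneous symbol of degree $j$ is a smooth map
\[
X_j:\big(\mathbb R^2\times[0,\infty)\big)\setminus\{0\}\to\Ai,\qquad
X_j(\rho\xi,\rho^2\lambda)=\rho^jX_j(\xi,\lambda)\quad(\rho>0).
\]
In particular $X_j(\xi,1)=O(|\xi|^j)$ as $\xi\to\infty$. The formal sums $X=\sum_{j\le m}X_j$ form
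an associative algebra under the product
\[
X\circ Y=\sum_{\alpha}\frac1{\alpha!}\,\frac{\partial^{|\alpha|}X}{\partial\xi^\alpha}\,
\delta^\alpha(Y).
\]
The parameter $\lambda$ is central and has degree $2$. Differential operators form a subalgebra,
with $\sum a_\alpha\delta^\alpha$ identified with $\sum a_\alpha\xi^\alpha$. An element whose
leading term is pointwise invertible has a two-sided inverse, and resolvents below are inverses in
this algebra. The symbols of $\partial$ and $\db$ are $z=\xi_1+\bar\tau\xi_2$ and $\bar z$, so that
\begin{equation}\label{rules}
\partial\circ X=zX+\partial(X),\qquad \db\circ X=\bar zX+\db(X),\qquad X\circ\partial=zX .
\end{equation}

We quote the following standard fact; see \cite[Section 6]{CM} and \cite{CT,LM}. Its proof does not
depend on the value of $\theta$. If $P$ is a positive second order differential operator on
$\Hcal_0$ with coefficients in $\Ai$ and principal symbol $k^2|z|^2$, then for every $a\in\Ai$
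\[
\Tr(ae^{-tP})=C(a)\,t^{-1}+4\pi^2\varphi\big(a\,c_2(P)\big)+o(1),\qquad t\to0^+,
\]
where $C(a)$ is a constant and
\begin{equation}\label{c2}
c_2(P)=\mathcal I\big((P+\lambda)^{-1}\big),\qquad
\mathcal I(X)=\int_{\mathbb R^2}X_{-4}(\xi,1)\,d\xi,\qquad d\xi=(2\pi)^{-2}d\xi_1d\xi_2 .
\end{equation}
The integrand in $c_2(P)$ is the term usually denoted by $b_2(\xi,-1)$.

We need two elementary properties. The first is that $c_2(P)$ is selfadjoint, since
$\Tr(a^*e^{-tP})$ is the complex conjugate of $\Tr(ae^{-tP})$. The second is that
\begin{equation}\label{bimodule}
\mathcal I(a\circ X\circ b)=a\,\mathcal I(X)\,b,\qquad a,b\in\Ai .
\end{equation}
Indeed, $a\circ X=aX$, and $(X\circ b)_{-4}-X_{-4}b$ is a finite sum of first $\xi$-derivatives of
symbols of degree $-3$. Each of these has integral zero at $\lambda=1$.

\subsection{A resolvent identity}

The function
\[
\beta(s)=\frac1{1-e^{-s}}-\frac1s=\frac12+\frac12\coth\frac s2-\frac1s
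\]
is real analytic on $\mathbb R$ and satisfies $\beta(-s)=1-\beta(s)$. The next proposition contains
the only symbol calculation in this paper.

\begin{proposition}\label{divergence}
We have
\[
\Delta^{1/2}(c)-c_+=-\frac1{4\pi|\tau_2|}\,Z,\qquad\text{where}\quad
Z=\partial\big(\beta(\nabla)\db(h)\big).
\]
\end{proposition}

\begin{proof}
Let $G=(\partial\db+\lambda w)^{-1}$ and $Y=\db\circ G$. From
$\lap_{h,0}+\lambda=k(\partial\db+\lambda w)k$ we get
\[
\lambda\,k^{-1}\circ(\lap_{h,0}+\lambda)^{-1}\circ k=\lambda wG=1-\partial\circ Y .
\]
From $(\lap_++\lambda)\db=\db k^2(\partial\db+\lambda w)$ we get
$(\lap_++\lambda)\circ Y\circ\partial=\lap_+$, that is,
\[
\lambda(\lap_++\lambda)^{-1}=1-Y\circ\partial .
\]
Subtracting and using \eqref{rules}, we obtain
\[
\lambda\Big(k^{-1}\circ(\lap_{h,0}+\lambda)^{-1}\circ k-(\lap_++\lambda)^{-1}\Big)
=Y\circ\partial-\partial\circ Y=-\partial(Y).
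\]
Take the component of degree $-2$, set $\lambda=1$, and integrate. By \eqref{c2} and
\eqref{bimodule},
\begin{equation}\label{div}
\Delta^{1/2}(c)-c_+=k^{-1}ck-c_+=-\int_{\mathbb R^2}\partial\big(Y_{-2}(\xi,1)\big)\,d\xi .
\end{equation}

By \eqref{rules}, the components of degrees $0$ and $-1$ of the equation
$(\partial\db+\lambda w)\circ G=1$ give
\[
G_{-2}=g:=(|z|^2+\lambda w)^{-1},\qquad G_{-3}=-g\big(z\,\db(g)+\bar z\,\partial(g)\big).
\]
At $\lambda=1$ we have $1-|z|^2g=wg$, and hence
\[
Y_{-2}=\db(g)+\bar zG_{-3}=wg\,\db(g)-\bar z^2g\,\partial(g).
\]
Since $\delta_j(g)=-g\,\delta_j(w)g$, both terms are $O(|\xi|^{-4})$, as are their derivatives
under $\delta_1,\delta_2$. We may therefore take $\partial$ outside the integral in \eqref{div}.
The element $g$ depends on $\xi$ only through $u=|z|^2$, and $d\xi$ is $(4\pi^2|\tau_2|)^{-1}$
times Lebesgue measure in the $z$-plane. The term containing $\bar z^2$ thus integrates to zero
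over each circle, and
\begin{equation}\label{radial}
\int_{\mathbb R^2}Y_{-2}(\xi,1)\,d\xi
=-\frac1{4\pi|\tau_2|}\int_0^\infty w(u+w)^{-2}\,\db(w)\,(u+w)^{-1}\,du .
\end{equation}

We evaluate the last integral in $\Hcal_0$, into which $\A$ embeds. Left and right multiplication
by $w$ are commuting positive invertible operators $x$ and $y$ on $\Hcal_0$, and
$s=\log(x/y)$ is the operator $\nabla$. By the spectral theorem we may treat $x,y,s$ as numbers.
Duhamel's formula reads
\[
\db(w)=-\int_0^1w^v\,\db(h)\,w^{1-v}\,dv=-\frac{x-y}{s}\,\db(h).
\]
So the right side of \eqref{radial} is $(4\pi|\tau_2|)^{-1}$ times the result of applying to
$\db(h)$ the operator
\[
\frac1s\int_0^\infty\frac{x}{u+x}\Big(\frac1{u+y}-\frac1{u+x}\Big)du
=\frac1s\Big(\frac{xs}{x-y}-1\Big)=\beta(s).
\]
Substituting in \eqref{div} proves the proposition.
\end{proof}

\subsection{The graded scalar curvature}\label{gradedsection}

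Since $c$ and $c_+$ are selfadjoint, the adjoint of Proposition \ref{divergence} is
\[
\Delta^{-1/2}(c)-c_+=-\frac1{4\pi|\tau_2|}\,Z^*,\qquad
Z^*=\db\big(\beta(-\nabla)\partial(h)\big).
\]
Applying $\Delta^{1/2}$ to this identity and adding it to the original one, we find
\[
(1+\Delta^{1/2})(c-c_+)=-\frac1{4\pi|\tau_2|}\big(Z+\Delta^{1/2}(Z^*)\big).
\]
The operator $1+\Delta^{1/2}$ is invertible, with inverse $\frac12(1-\tanh(\nabla/4))$. Therefore
\begin{equation}\label{closed}
c-c_+=-\frac1{8\pi|\tau_2|}\Big(Z+Z^*-\tanh(\nabla/4)(Z-Z^*)\Big).
\end{equation}
This is already a closed formula for $R^\gamma$. To bring it to the form \eqref{graded}, we expand
$Z$ by the following Leibniz rule, a standard formula of Daleckii--Krein type (cf.\ \cite{Lesch}).
For a real analytic function $f$ on $\mathbb R$, put
\[
f_1(s,t)=\frac{f(s+t)-f(t)}{s},\qquad f_2(s,t)=\frac{f(s+t)-f(s)}{t}.
\]

\begin{lemma}\label{leibniz}
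If $\delta$ is a linear combination of $\delta_1$ and $\delta_2$, and $a\in\Ai$, then
\[
\delta\big(f(\nabla)a\big)=f(\nabla)\delta(a)-f_1(\nabla_1,\nabla_2)\big(\delta(h)\cdot a\big)
+f_2(\nabla_1,\nabla_2)\big(a\cdot\delta(h)\big).
\]
\end{lemma}

\begin{proof}
By Cauchy's formula, on a contour around $[-4\|h\|,4\|h\|]$, it suffices to treat
$f(s)=(\zeta-s)^{-1}$ with $\zeta$ outside this interval. In that case
$f_1(s,t)=f(s+t)f(t)$ and $f_2(s,t)=f(s+t)f(s)$. The element $b=f(\nabla)a$ satisfies
$\zeta b+[h,b]=a$. Applying $\delta$ gives
$(\zeta-\nabla)\delta(b)=\delta(a)-\delta(h)b+b\,\delta(h)$. Now apply $f(\nabla)$ and use
\eqref{sum}.
\end{proof}

\begin{lemma}\label{functions}
The functions $K_\gamma$, $H_\gamma$ and $S$ are given by
\[
K_\gamma(s)=1-(2\beta(s)-1)\tanh\frac s4,\qquad
H_\gamma=4\tanh\frac{s+t}4\,(\beta_1-\beta_2),\qquad S=4(\beta_1+\beta_2).
\]
\end{lemma}

\begin{proof}
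The first formula follows from $2\beta(s)-1=\coth(s/2)-2/s$ and
\[
1-\coth\frac s2\,\tanh\frac s4=\frac1{2\cosh^2(s/4)},\qquad
2\tanh\frac s4=\frac{\sinh(s/2)}{\cosh^2(s/4)}.
\]
For the other two, recall that $r=s+t$ and $D=\sinh(s/2)\sinh(t/2)\sinh(r/2)$. We have
\[
\coth\frac t2-\coth\frac r2=\frac{\sinh^2(s/2)}{D}=\frac{\cosh s-1}{2D},
\]
and the same with $s$ and $t$ exchanged. Hence
\[
4\beta_1=\frac4{tr}-\frac{\cosh s-1}{sD},\qquad 4\beta_2=\frac4{sr}-\frac{\cosh t-1}{tD},
\]
and so
\begin{align*}
4(\beta_1+\beta_2)&=\frac{4D+s+t-t\cosh s-s\cosh t}{st\,D},\\
4(\beta_1-\beta_2)&=-\frac{r(t\cosh s-s\cosh t)+(s-t)(r-4D)}{str\,D}.
\end{align*}
It remains to substitute $4D=\sinh r-\sinh s-\sinh t$ and
$\tanh(r/4)=(\cosh(r/2)-1)/\sinh(r/2)$.
\end{proof}

\begin{proposition}\label{difference}
We have
\[
c-c_\pm=-\frac1{4\pi|\tau_2|}\Big(K_\gamma(\nabla)(\lap_0(\ell))
+H_\gamma(\nabla_1,\nabla_2)(\square_\Re(\ell))
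\mp S(\nabla_1,\nabla_2)(\square_\Im(\ell))\Big).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{leibniz} to $Z$ with $f=\beta$, and to $Z^*$ with $f(s)=\beta(-s)=1-\beta(s)$.
Using \eqref{boxes}, and omitting the arguments $(\nabla_1,\nabla_2)$, we get
\begin{align*}
Z&=\beta(\nabla)(\lap_0(h))-(\beta_1-\beta_2)(\square_\Re(h))-(\beta_1+\beta_2)(\square_\Im(h)),\\
Z^*&=(1-\beta(\nabla))(\lap_0(h))+(\beta_1-\beta_2)(\square_\Re(h))
-(\beta_1+\beta_2)(\square_\Im(h)).
\end{align*}
Since $h=2\ell$, it follows that
\begin{align*}
\tfrac12(Z+Z^*)&=\lap_0(\ell)-4(\beta_1+\beta_2)(\square_\Im(\ell)),\\
\tfrac12(Z-Z^*)&=(2\beta(\nabla)-1)(\lap_0(\ell))-4(\beta_1-\beta_2)(\square_\Re(\ell)).
\end{align*}
Inserting these in \eqref{closed}, and using \eqref{sum} and Lemma \ref{functions}, gives the
formula for $c-c_+$. Replacing $\tau$ by $\bar\tau$ turns $\lap_+$ into $\lap_-$, changes the sign
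of $\square_\Im$, and leaves $\lap_0$ and $\square_\Re$ unchanged. This gives the formula for
$c-c_-$.
\end{proof}

\begin{remark}
The density $c$ is never computed on its own. Subtracting Proposition \ref{divergence} from its
adjoint determines only $(\Delta^{1/2}-\Delta^{-1/2})(c)$, and $\Delta^{1/2}-\Delta^{-1/2}$ is not
invertible. The Ricci density involves just the differences $c-c_\pm$, for which the invertible
operator $1+\Delta^{1/2}$ suffices.
\end{remark}

\subsection{Proof of the main theorem}

We return to $\tau_2>0$. Formula \eqref{graded} is Proposition \ref{difference} for $c-c_+$,
multiplied on the right by $4\pi^2e^h$. By Lemma \ref{split},
\[
e^{-t\lap_{h,1}}=e^{-t\lap_+}\otimes(\Id-p)+e^{-t\lap_-}\otimes p .
\]
Hence, for every $F\in\Ai\otimes M_2(\mathbb C)$,
\[
\ricfun(F)=\varphi\Big(\tr(F)\,c-\tr\big(F(\Id-p)\big)\,c_+-\tr(Fp)\,c_-\Big).
\]
This shows that the Ricci density exists and is given by
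\[
\ricden=\tau_2(c-c_+)e^h\otimes\Id+\tau_2(c_+-c_-)e^h\otimes p .
\]
The first summand is $\frac{\tau_2}{4\pi^2}R^\gamma\otimes\Id$. By Proposition \ref{difference},
\[
\tau_2(c_+-c_-)=-\frac1{2\pi}S(\nabla_1,\nabla_2)(\square_\Im(\ell))
=-\frac{2i\tau_2}{4\pi}S(\nabla_1,\nabla_2)\big([\delta_1(\ell),\delta_2(\ell)]\big).
\]
Since $2i\tau_2\,p=\sigma$, this proves \eqref{ricci}, and with it Theorem \ref{main}. \qed

\end{document}
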